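# Markov Bases, Glued Products, and Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov basis is a set of moves connecting any two contingency tables with the same marginals. We show that there are planar $n$-vertex graphs of treewidth three whose binary graph models need moves of degree $2^{\Omega(n)}$, and that degree $2^{O(n)}$ suffices for every fixed treewidth. This refutes two conjectures of Develin and Sullivant (2003).

We also refute the conjecture of Sturmfels and Sullivant (2005) that the phylogenetic complexity of a finite abelian group $G$ is at most $|G|$. It fails for $\mathbb Z_{30}$, and for all but finitely many groups. On trivalent trees, the largest degree needed for groups of order at most $N$ lies between $2^{N^{1-o(1)}}$ and $2^{O(N)}$.

Our starting point is the decomposability of glued products of polytopes, established by Kolman, Koutecký and Tiwary.

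**Keywords:** Markov basis, toric ideal, treewidth, glued product, phylogenetic complexity

## 1 Introduction

In the 1990s, Diaconis and Sturmfels [4] showed that the moves needed to walk among all tables with given marginals are the generators of a toric ideal. It was soon found that models assembled along a tree often need only moves of small degree. Three conjectures express the expectation that this is a general phenomenon. The *Markov width* of a graph is the degree needed for its binary graph model. The *phylogenetic complexity* $\varphi(G)$ of an abelian group is the degree needed for its group-based models on all trees.

- **A.** The Markov width of a graph is a function of its treewidth (Develin and Sullivant [3]).
- **B.** The Markov width of planar graphs is bounded by a constant [3].
- **C.** $\varphi(G)\le |G|$ for every finite abelian group $G$ (Sturmfels and Sullivant [19, Conjecture 29]).

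To the best of our knowledge, B, C, and the question whether Markov width is even bounded in terms of treewidth have remained open. In this paper we answer all of them in the negative.

### 1.1 Our Contribution

For every fixed $k\ge3$, we prove that the largest Markov width of a graph with at most $n$ vertices and treewidth at most $k$ is $2^{\Theta(n)}$ (Theorem 2). The lower bound uses planar graphs. The threshold is sharp, since graphs of treewidth two have Markov width at most four [11].

We then show that $\varphi(\mathbb Z_{30})\ge42$, that $\varphi(G)\ge2^{\Omega(\sqrt{|G|})}$ for all large groups, and that $\varphi(G)\ge 2^{|G|^{1-o(1)}}$ for an infinite family (Theorem 3). These bounds hold already on the tree with three leaves, where the last one is nearly optimal.

The approach comes from the work of Kolman, Koutecký and Tiwary [10] on extended formulations. They record the state of each separator of a tree decomposition as a unit vector, glue small polytopes along these vectors, and prove that gluing preserves integer decomposability. For tables, this means that local tables which agree on the separators always come from one global table. Questions about exponentially many cells thus become questions about a sparse linear system.

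The marginals need not determine the counts on a separator, and the undetermined counts govern the degree. The sparse system bounds how far they must move in one step, which gives our upper bounds. For the lower bound we glue copies of a piece that doubles an undetermined count. The group constructions rebuild this chain of multipliers inside the addition table of $G$.

### 1.2 Applications

Section 7 gives three consequences. The Markov width of $K_n$ is $2^{\Omega(n)}$, improving the bound $\Omega(n^{2-\varepsilon})$ of [11]. Conjecture C fails even for set-theoretic equations. Finally, cut ideals of $K_6$-minor-free graphs can need generators of exponential degree.

### 1.3 Organization

Section 2 surveys earlier work and Section 3 fixes notation. Section 4 treats gluing. Sections 5 and 6 contain the two main theorems, and Section 7 their extensions.

## 2 Related Work

### 2.1 Markov Bases vs. Treewidth

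Decomposable models have Markov bases of degree two [5]. Král', Norine and Pangrác [11] proved that a graph has Markov width at most four exactly when it has no $K_4$ minor. Rauh and Sullivant [17] bounded the Markov width of $K_{3,n}$. Draisma and Oosterhof [7] obtained bounded degree whenever copies of finitely many graphs are glued along one fixed vertex set.

For large alphabets, De Loera and Onn [2] showed that Markov bases can be arbitrarily complicated. Chains of doubling equations are a standard device in that work and in integer programming. Restricting a toric ideal to a face is also standard [16]. Our contribution is to realize such chains as faces of these particular models.

### 2.2 Phylogenetic Complexity

Conjecture C holds for $\mathbb Z_2$ [19], $\mathbb Z_3$ [13] and $\mathbb Z_2\times\mathbb Z_2$ [15]. Draisma and Eggermont [6] proved that for each group, equations of bounded degree define the models set-theoretically. Michałek and Ventura [14] proved that $\varphi(G)$ is always finite.

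### 2.3 Gluing

The glued product of polytopes is due to Margot [12], and its algebraic counterpart is Sullivant's toric fiber product [21]. Moves are lifted through such products in [8, 17]. Theorem 1 below is a simple quantitative form of this lifting.

## 3 Preliminaries

### 3.1 Models, Tables and Moves

A *model* $M$ consists of a finite set $V$ of variables, a finite set of assignments to $V$ called *rows*, and a nonempty family of subsets of $V$ called *scopes*. A *table* is a finite multiset of rows. Its *marginal* on $S\subseteq V$ is the multiset of the restrictions of its rows to $S$. Two tables are *equivalent* if they have the same marginal on every scope.

A *move of degree $d$* replaces a subtable with $d$ rows by an equivalent table. Let $\mu(M)$ be the least $d$ such that any two equivalent tables are connected by moves of degree at most $d$.

Introduce an indeterminate $q_\rho$ for every row $\rho$, and write $q^T$ for the monomial of a table $T$. The *toric ideal* of $M$ is the prime ideal spanned over $\mathbb C$ by the binomials $q^T-q^{T'}$ with $T,T'$ equivalent. It is generated in degree at most $d$ if and only if $\mu(M)\le d$ [4].

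### 3.2 Graph Models and Group-Based Models

Let $\Gamma$ be a graph without isolated vertices. Its *binary graph model* has all vectors in $\{0,1\}^{V(\Gamma)}$ as rows and the edges as scopes. The Markov width $\mu(\Gamma)$ is the value of $\mu$ for this model.

Let $G$ be a finite abelian group and $\mathcal T$ a tree with arbitrarily oriented edges. The rows of the *group-based model* assign elements of $G$ to the edges so that inflow equals outflow at every vertex that is not a leaf. The scopes are the single edges. We write $\varphi(G,\mathcal T)$ for the value of $\mu$, which does not depend on the orientation. Then $\varphi(G)=\sup_n\varphi(G,K_{1,n})$. For the *tripod* $K_{1,3}$, the rows are the triples $(a,b,c)\in G^3$ with $a+b+c=0$.

### 3.3 Integer Kernels

A sum of vectors is *conformal* if no two summands have opposite signs in any coordinate. The following bound is standard (cf. [18, Chapter 4]).

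**Lemma 1.** *Let $A$ be a $\{0,\pm1\}$-matrix of rank $r$ with $N$ columns, each having at most $c\ge1$ nonzero entries. Every integer vector in $\ker A$ is a conformal sum of integer vectors in $\ker A$ of $\ell_1$-norm at most $N^2c^{r/2}$.*

*Proof.* By Cramer's rule and Hadamard's inequality, every kernel vector of minimal support is a multiple of an integer vector with entries at most $c^{r/2}$ in absolute value. By Carathéodory's theorem, any kernel vector is a conformal nonnegative combination of at most $N$ such vectors. Split off the integer parts of the coefficients. The remainder is an integer kernel vector of norm at most $N^2c^{r/2}$. ∎

## 4 Glued Product of Tables

A *tree decomposition* of a model is a tree whose nodes $t$ carry bags $B_t\subseteq V$ and sets $Z_t$ of assignments to $B_t$, such that:

- the bags containing any given variable form a nonempty subtree;
- every scope is contained in a bag;
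- an assignment to $V$ is a row if and only if its restriction to every $B_t$ lies in $Z_t$.

A family $u=(u_t)$ of local tables $u_t\in\mathbb N^{Z_t}$ is *consistent* if $u_t$ and $u_{t'}$ have the same marginal on $B_t\cap B_{t'}$ for all adjacent $t,t'$. The *profile* $u(T)$ of a table $T$ is the family of its marginals on the bags. It is always consistent.

In the language of [10], each $Z_t$ spans a simplex, and these simplices are glued along the unit vectors that encode assignments to the separators. Consistent families are the integer points of the dilates of the glued product. The next lemma is therefore a case of [10, Lemma 5]. We include its short proof.

**Lemma 2 (Gluing).** *Every consistent family is the profile of a table.*

*Proof.* Add the bags one at a time, keeping the added nodes connected. The table built so far and the next local table have the same marginal on their common variables. Pair up their rows so that paired rows agree there, and merge each pair. ∎

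**Lemma 3 (cf. [5]).** *Two tables with the same profile are connected by moves of degree two.*

*Proof.* Let $u(T)=u(T')$ and fix a row $\rho$ of $T'$. Root the tree and process the nodes, parents before children. We maintain a row $\sigma$ of $T$ that agrees with $\rho$ on all processed bags. Such a row exists for the root.

Suppose that $\sigma$ differs from $\rho$ on the next bag $B_t$. Some other row $\sigma'$ of $T$ agrees with $\rho$ on $B_t$. It then agrees with $\sigma$ on the intersection of $B_t$ with its parent bag. Exchange the values of $\sigma$ and $\sigma'$ on all variables that occur only in the subtree of $t$. This move preserves the profile and makes $\sigma$ agree with $\rho$ on $B_t$ as well.

At the end $\sigma=\rho$. Remove this row from both tables and use induction. ∎

Let $A$ be the matrix, with one column for each element of each $Z_t$, whose rows express the consistency equations and compute the marginal of each scope in one chosen bag. Tables $T,T'$ are equivalent exactly when $u(T')-u(T)\in\ker A$.

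**Theorem 1.** *If every integer vector in $\ker A$ is a conformal sum of integer vectors in $\ker A$ of $\ell_1$-norm at most $g$, then $\mu(M)\le\max\{2,g\}$.*

*Proof.* Let $T,T'$ be equivalent, and decompose $u(T')-u(T)$ as in the hypothesis. Adding the summands to $u(T)$ one at a time keeps the vector nonnegative. By Lemma 3, it suffices to realize each addition by one move of degree at most $g$.

So let $v\in\ker A$ be integral, with $\|v\|_1\le g$ and $u(T)+v\ge0$. For each negative coordinate of $v$, say of value $-s$, select $s$ rows of $T$ having the corresponding local assignment. The selected rows form a subtable $T_0$ with at most $g$ rows, and $u(T_0)+v\ge0$. This family is consistent, so by Lemma 2 it is the profile of a table $T_1$. Since $Av=0$, the table $T_1$ is equivalent to $T_0$. Replacing $T_0$ by $T_1$ adds $v$ to the profile. ∎

## 5 Markov Width of Graphs of Bounded Treewidth

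**Theorem 2.**

1. *For every $m\ge1$ there is a planar graph $\Gamma_m$ with $5m+2$ vertices and treewidth at most three such that $\mu(\Gamma_m)\ge2^m$.*
2. *For every fixed $k$, graphs with $n$ vertices and treewidth at most $k$ have Markov width $2^{O(n)}$.*

*Proof.* For the second part, take a tree decomposition of width at most $k$ with $O(n)$ nodes and maximum degree three. The matrix $A$ has $O(n)$ columns, each with at most $3+\binom{k+1}{2}$ nonzero entries. Lemma 1 and Theorem 1 give the bound. We turn to the first part.

**The graph.** The vertices are $w$, $x_0,\dots,x_m$, and $y_i,z_i,p_i,q_i$ for $0\le i<m$. The $i$-th *piece* is the union of the three triangles
$$\{x_i,y_i,p_i\},\qquad\{x_i,z_i,q_i\},\qquad\{y_i,z_i,x_{i+1}\}.$$
The graph $\Gamma_m$ consists of all pieces and the edges $wp_i$, $wq_i$. Each piece is the triangle $x_iy_iz_i$ with a triangle attached to each side, and consecutive pieces share one vertex. Thus $\Gamma_m-w$ is outerplanar, so $\Gamma_m$ is planar and has treewidth at most three.

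**A doubling count.** We identify a vertex with its value in a row. Call a row *proper* if each of the $3m$ displayed triangles contains exactly one $1$. For a triangle $\{a,b,c\}$, the sum of
$$(a+b+c-1)^2=1-a-b-c+2(ab+ac+bc)$$
over the rows of a table is determined by the edge marginals. Hence a table equivalent to a table of proper rows also consists of proper rows.

A proper row satisfies $y_i=1-x_i-p_i$ and $z_i=1-x_i-q_i$, and therefore
$$x_{i+1}=2x_i+p_i+q_i-1. \tag{1}$$
Let $h_i(T)$ be the number of rows of $T$ with $w=x_i=1$. Multiply (1) by $w$ and sum over the rows. As $wp_i$ and $wq_i$ are edges, $h_{i+1}-2h_i$ is determined by the marginals. For equivalent tables of proper rows we obtain
$$h_m(T')-h_m(T)=2^m\bigl(h_0(T')-h_0(T)\bigr).$$
A move of degree $d$ changes $h_m$ by at most $d$. So, on tables of proper rows, moves of degree less than $2^m$ preserve $h_0$. It remains to find two equivalent such tables with different values of $h_0$.

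**Gluing two tables.** Put $D=2^{m+1}-1$, and let $(a_i)_{i=0}^m$ be either of the sequences $a_i=2^i-1$ and $a_i=2^{i+1}-1$. In both cases $a_{i+1}=2a_i+1\le D$. On the $i$-th piece take the following local table of $D$ proper assignments.

| $x_i$ | $y_i$ | $z_i$ | $p_i$ | $q_i$ | $x_{i+1}$ | multiplicity |
|---|---|---|---|---|---|---|
| 1 | 0 | 0 | 0 | 0 | 1 | $a_i$ |
| 0 | 0 | 0 | 1 | 1 | 1 | $a_{i+1}-a_i$ |
| 0 | 1 | 0 | 0 | 1 | 0 | $(D-a_{i+1})/2$ |
| 0 | 0 | 1 | 1 | 0 | 0 | $(D-a_{i+1})/2$ |

The multiplicities are nonnegative integers. The columns $x_i$ and $x_{i+1}$ contain $a_i$ and $a_{i+1}$ ones, so these local tables are consistent. Each of the columns $p_i,q_i$ contains $(D+1)/2$ ones, whichever sequence is used.

Lemma 2 now gives two tables $R,R'$ of proper assignments to $\Gamma_m-w$. They have the same number of rows and the same marginals on each $p_i$ and each $q_i$. The column $x_0$ has no $1$ in $R$ and exactly one $1$ in $R'$.

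Let $T$ consist of $R$ with $w=1$ and $R'$ with $w=0$. Let $T'$ consist of $R'$ with $w=1$ and $R$ with $w=0$. The two tables coincide once $w$ is deleted, and they agree on the edges at $w$. So they are equivalent, while $h_0(T)=0$ and $h_0(T')=1$. ∎

## 6 Phylogenetic Complexity

**Theorem 3.** *Let $\mathcal T$ be a tree with a vertex of degree at least three.*

1. *$\varphi(\mathbb Z_{30},\mathcal T)\ge42$.*
2. *$\varphi(\mathbb Z_3\times\mathbb Z_N,\mathcal T)\ge2^{N^{1-o(1)}}$ as $N\to\infty$.*
3. *There is an absolute constant $c>0$ such that $\varphi(G,\mathcal T)\ge2^{c\sqrt{|G|}}$ for every sufficiently large finite abelian group $G$.*
4. *If all inner vertices of $\mathcal T$ have degree three, then $\varphi(G,\mathcal T)\le\max\{2,\,|G|^4\,3^{3|G|/2}\}$.*

Part 4 also follows from the reduction to tripods in [19] and Lemma 1. We include it to show that part 2 is nearly tight.

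### 6.1 Linkages

A *linkage* in $G$ consists of a set $X\subseteq G$, a set $Y\subseteq G$ partitioned into ordered pairs, and a set of links. A *link* joins one of the pairs $(b,b+d)$ to an *arc* $(a,a+d)$ with both ends in $X$ and the same difference $d$. Its *sum* is $a+b+d$.

The linkage is *clean* if distinct links have distinct sums, and the only ways to write the sum of a link as an element of $X$ plus an element of $Y$ are $(a+d)+b$ and $a+(b+d)$.

An integer weighting of the links is *balanced* if:

- (i) viewed as a flow on the arcs, it is conserved at every element of $X$;
- (ii) the weights of the links at each pair add up to zero.

**Lemma 4.** *Suppose the balanced weightings of a clean linkage are exactly the integer multiples of some $\xi\ne0$. Then $\varphi(G,\mathcal T)\ge\|\xi\|_1$.*

*Proof.* First let $\mathcal T$ be the tripod. Let $C$ consist of the negatives of the link sums, and let $\mathcal R$ be the set of rows in $X\times Y\times C$. Since the linkage is clean, $\mathcal R$ has exactly two rows for each link, namely $(a+d,b,c)$ and $(a,b+d,c)$ with $c=-a-b-d$.

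An integer function on $\mathcal R$ has zero marginal on the third coordinate exactly when it takes opposite values on the two rows of every link. Regard its value on the first row as the weight of the link. The first marginal then vanishes exactly when (i) holds, and the second exactly when (ii) holds. Thus the integer functions on $\mathcal R$ with zero marginals are the integer multiples of a single function $f$.

The positive and negative parts $f^+,f^-$ are equivalent tables. Each has $\|\xi\|_1$ rows, and they have no row in common. Any table equivalent to $f^+$ has its entries in $X$, $Y$ and $C$, so it uses only rows of $\mathcal R$. It therefore equals $f^++\lambda f$ for an integer $\lambda$, and nonnegativity forces $\lambda\in\{0,-1\}$. The only move that changes $f^+$ consequently replaces all of its rows.

For a general tree, choose three edge-disjoint paths from one vertex to leaves. The rows that vanish outside these paths correspond to the rows of the tripod. A table equivalent to a table of such rows consists of such rows, so the same argument applies. ∎

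### 6.2 A Doubling Chain

Call a sequence $\alpha_0,\beta_1,\alpha_1,\dots,\beta_m,\alpha_m$ in an abelian group *sum-induced* if, whenever $i\in\{j,j+1\}$,
$$\alpha_{j'}+\beta_{i'}=\alpha_j+\beta_i\quad\Longrightarrow\quad(j',i')=(j,i).$$
In particular, the $\alpha_j$ are distinct, and so are the $\beta_i$.

**Lemma 5.** *If a finite abelian group $L$ contains a sum-induced sequence with $m\ge2$, then $\varphi(\mathbb Z_3\times L,\mathcal T)\ge6(2^m-1)$.*

*Proof.* Let $X=\mathbb Z_3\times\{\alpha_0,\dots,\alpha_m\}$, and let $Y$ consist of the pairs $P_i=((0,\beta_i),(1,\beta_i))$. For each $j$, the arcs $(k,\alpha_j)\to(k+1,\alpha_j)$ with $k\in\mathbb Z_3$ form a directed triangle. Link its arcs as follows:

- for $j=0$, all three to $P_1$;
- for $0<j<m$, two to $P_j$ and one to $P_{j+1}$;
- for $j=m$, all three to $P_m$.

A link between the $j$-th triangle and $P_i$ has sum $(k+1,\alpha_j+\beta_i)$. The second coordinate determines $j$ and $i$, so the linkage is clean.

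Condition (i) says that the three arcs of the $j$-th triangle have a common weight $t_j$. Condition (ii) reads
$$3t_0+2t_1=0,\qquad t_{i-1}+2t_i=0\quad(2\le i\le m-1),\qquad t_{m-1}+3t_m=0.$$
The integer solutions are the multiples of
$$t_m=1,\qquad t_j=-3(-2)^{m-1-j}\quad(1\le j\le m-1),\qquad t_0=-(-2)^{m-1}.$$
For this solution $\|\xi\|_1=3\sum_j|t_j|=6(2^m-1)$. Apply Lemma 4. ∎

### 6.3 Proof of Theorem 3

**Part 1.** In $\mathbb Z_{10}$ consider the following addition table.

| $+$ | $\alpha_0=0$ | $\alpha_1=4$ | $\alpha_2=1$ | $\alpha_3=6$ |
|---|---|---|---|---|
| $\beta_1=0$ | **0** | **4** | 1 | 6 |
| $\beta_2=1$ | 1 | **5** | **2** | 7 |
| $\beta_3=7$ | 7 | 1 | **8** | **3** |

Each bold value occurs only once, so the sequence is sum-induced with $m=3$. Since $\mathbb Z_3\times\mathbb Z_{10}\cong\mathbb Z_{30}$, Lemma 5 gives the bound $42$. Here $(t_0,t_1,t_2,t_3)=(-4,6,-3,1)$.

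**Part 2.** We adapt Behrend's idea of using points on a sphere [1]. Let $d$ be the largest integer with $(2d)^d\le N$. Then $d!=N^{1-o(1)}$.

View the permutations of $\{0,\dots,d-1\}$ as vectors in $\mathbb Z^d$. They can be listed as $\pi_0,\dots,\pi_{d!-1}$ so that consecutive ones differ by exchanging two consecutive values: take the inverses in Johnson's listing by adjacent transpositions [9]. Put $m=d!/2-1$, $\alpha_j=\pi_{2j}$ and $\beta_i=\pi_{2i-1}$. All $\alpha_j$ have one sign as permutations, and all $\beta_i$ have the other.

Suppose $\alpha'+\beta'=\alpha+\beta$, where $\alpha,\beta$ are consecutive in the list. Then $\alpha-\beta=e_p-e_q$ for two unit vectors. All permutations have the same Euclidean norm, so the parallelogram law gives $\|\alpha'-\beta'\|_2^2=2$. Moreover, $\alpha'-\beta'\equiv\alpha-\beta\pmod 2$, and the coordinates of $\alpha'-\beta'$ add up to zero. Hence $\alpha'-\beta'=\pm(\alpha-\beta)$, that is, $\{\alpha',\beta'\}=\{\alpha,\beta\}$. The signs of the permutations force $\alpha'=\alpha$ and $\beta'=\beta$.

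So the sequence is sum-induced in $\mathbb Z^d$. Read the vectors as numbers in base $2d$. Adding two of them produces no carry and gives a number less than $N$. The sequence is therefore sum-induced in $\mathbb Z_N$, and Lemma 5 applies.

**Part 3.** A general group need not have an element of order three, so we replace doubling by the Fibonacci recurrence. Let $m=\lfloor\sqrt{|G|}/32\rfloor$, and assume $m\ge5$.

Choose $d_1,d_2\in G$ independently and uniformly at random, and put $d_{i+2}=d_i+d_{i+1}$. Each $d_i$ is a combination of $d_1,d_2$ with coprime coefficients, so it is uniformly distributed. Since $m<|G|$, we can fix a choice in which $d_1,\dots,d_m$ are all nonzero.

We build two chains with common ends.

- For $1\le i\le m$, the pairs $P_i$ and $P_i'$ are translates of $(0,d_i)$. For $i\in\{1,2,m\}$ they are one and the same pair.
- For $1\le j\le m-2$, the *blocks* $X_j$ and $X'_j$ are translates of the three-element set $\{0,d_j,d_{j+2}\}$.
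- The arcs $0\to d_j$, $\ d_j\to d_{j+2}$ and $0\to d_{j+2}$ of $X_j$ are linked to $P_j$, $P_{j+1}$ and $P_{j+2}$, respectively. The arcs of $X'_j$ are linked to the primed pairs in the same way.

There are at most $2m$ blocks, $2m$ pairs and $6m$ links. Each block or pair takes part in at least one and at most four links. We choose the translations so that
$$(U+P)\cap(U^\circ+P^\circ)=\emptyset \tag{2}$$
for all blocks $U,U^\circ$ and pairs $P,P^\circ$ such that $U^\circ$ is linked to $P^\circ$ and $(U,P)\ne(U^\circ,P^\circ)$.

Write $\theta$ for the translations. An instance of (2) requires $\theta_U+\theta_P-\theta_{U^\circ}-\theta_{P^\circ}$ to avoid at most $36$ fixed values. After cancellation this expression is nontrivial and has coefficients $\pm1$. Each translation occurs in at most $2m\cdot6m+4(2m)^2=28m^2$ instances. Choose the translations one by one, enforcing each instance when the last translation appearing in it is chosen. At most $1008m^2<|G|$ values are forbidden at any step, so this succeeds.

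By (2), the blocks are disjoint, the pairs are disjoint, and distinct links have distinct sums. The sum of a link can be represented only within its own block and pair. A pair has two elements, so there are exactly two representations. With $X$ the union of the blocks and $Y$ the union of the pairs, the linkage is clean.

Condition (i) gives the three arcs of $X_j$ the weights $t_j,t_j,-t_j$, and similarly for $X_j'$. Set $t_{m-1}=0$. Condition (ii) at $P_3,\dots,P_{m-1}$ reads $t_{i-2}=t_{i-1}+t_i$. Hence $t_j=F_{m-1-j}\,t_{m-2}$, where $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers. The same holds for the $t_j'$.

At $P_m$ the condition is $t'_{m-2}=-t_{m-2}$. Then $t'_j=-t_j$ for all $j$, and the conditions at $P_1$ and $P_2$ hold automatically. The balanced weightings are thus the integer multiples of the one with $t_{m-2}=1$. Lemma 4 gives $\varphi(G,\mathcal T)\ge F_{m-2}=2^{\Omega(\sqrt{|G|})}$.

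**Part 4.** Use one bag for each inner vertex of $\mathcal T$, consisting of its three edges. Every separator is a single edge, hence a scope. So $\ker A$ is the direct sum of the kernels belonging to the individual bags. Each of these is the kernel of a $0/1$-matrix with $3|G|$ rows, $|G|^2$ columns and three ones per column. Apply Lemma 1 to each bag, and then Theorem 1. ∎

## 7 Extensions

### 7.1 Complete Graphs

In a complete graph all pairwise counts are fixed, so the doubling count must involve three variables.

**Theorem 4.** *$\mu(K_{7m+3})\ge2^m$ for every $m\ge1$.*

*Proof.* Take the vertices of $\Gamma_m-w$ together with new vertices $u,v$ and $\bar p_i,\bar q_i$ for $0\le i<m$. Call a row proper if it satisfies the triangle conditions of Section 5 and also $\bar p_i=up_i$ and $\bar q_i=uq_i$. On $\{0,1\}^3$, the quadratic polynomial $up-2u\bar p-2p\bar p+3\bar p$ is nonnegative and vanishes exactly when $\bar p=up$. So equivalence again preserves properness.

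Let $h_i$ count the rows with $u=v=x_i=1$. Multiplying (1) by $uv$ gives
$$uvx_{i+1}=2uvx_i+v\bar p_i+v\bar q_i-uv.$$
Thus $h_{i+1}-2h_i$ is determined by the marginals, and moves of degree less than $2^m$ preserve $h_0$.

Build $T$ from four parts, one for each value of $(u,v)$. Use the table $R$ of Section 5 when $u=v$ and $R'$ when $u\ne v$, and fill in $\bar p_i,\bar q_i$ so that the rows are proper. Build $T'$ with $R$ and $R'$ interchanged.

The two tables coincide after deleting $v$. They also coincide after deleting $u$ and all $\bar p_i,\bar q_i$. The remaining edges are $uv$, $v\bar p_i$ and $v\bar q_i$. The marginals on these agree because $R$ and $R'$ have the same size and the same marginals on $p_i$ and $q_i$. So $T$ and $T'$ are equivalent, with $h_0(T)=0$ and $h_0(T')=1$. ∎

### 7.2 Set-Theoretic Equations

**Corollary 1.** *The lower bounds of Theorem 3 hold for the largest degree in any system of polynomials whose complex zero set is the variety of the model.*

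*Proof.* Use the notation of Lemma 4, and let $\Lambda$ be the coordinate subspace on which $q_\rho=0$ for all $\rho\notin\mathcal R$. The toric ideal is prime, so every polynomial vanishing on the variety belongs to it. If such a polynomial has degree less than $\|\xi\|_1$, it is a linear combination of binomials $q^T-q^{T'}$ with $T,T'$ equivalent and of size less than $\|\xi\|_1$.

Either both tables lie within $\mathcal R$ or neither does. In the first case $T-T'$ is a multiple of $f$, so $T=T'$. In the second case both monomials vanish on $\Lambda$. Hence all these polynomials vanish on $\Lambda$. But $\Lambda$ is not contained in the variety, since $q^{f^+}-q^{f^-}$ does not vanish on it. ∎

### 7.3 Cut Ideals

Up to renaming the indeterminates, the toric ideal of the binary graph model of $\Gamma$ is the cut ideal of the graph obtained from $\Gamma$ by adding a universal vertex [20]. Theorem 2 therefore gives the following.

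**Corollary 2.** *There are $K_6$-minor-free graphs with $n$ vertices and treewidth at most four whose cut ideals need generators of degree $2^{\Omega(n)}$.*

This does not decide the conjecture of [20] that degree four suffices for $K_5$-minor-free graphs. We also leave open the order of the smallest group violating Conjecture C, and whether $\varphi(G)\le2^{|G|^{O(1)}}$ when vertices of arbitrary degree are allowed.
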